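\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\var}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\abt}{^{\mathrm{ab}}}
\newcommand{\lus}{\rightsquigarrow}

\begin{document}
\parskip=6pt
\title{\bf A short proof of Lempert's extension theorem in mapping spaces\thanks{2020 Mathematics subject classification 32K05, 46G20, 58D10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
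\maketitle

\begin{abstract}
Let $S$ be a compact Hausdorff space and $X$ a complex manifold. Lempert has shown that a bounded, possibly multivalued holomorphic function on the space $C(S,X)$ of continuous maps continues analytically along all paths in a space $B(S,X)$ of Borel maps. We give a short proof, which also covers based maps and sections of flat normed Banach bundles. The continuation is a limit of branches of the given function, and Vitali's theorem carries the existence of this limit from one coordinate ball to the next.
\end{abstract}

\section*{Introduction}

By work of Aron and Berner, completed by Davie and Gamelin, a bounded holomorphic function on a ball in a Banach space extends canonically to the corresponding ball in the bidual \cite{AB78,DG89}. In \cite{L23} Lempert found a global counterpart of this result in manifolds of maps. The purpose of this paper is to prove his theorem by elementary means.

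Throughout, $S$ is a compact Hausdorff space and $X$ a connected, finite dimensional complex manifold. The Borel maps $S\to X$ with relatively compact range form a complex Banach manifold $B(S,X)$, whose topology is that of uniform convergence. The continuous maps form a submanifold $C(S,X)$. Fix $\fx\in C(S,X)$ and a closed, possibly empty $A\subset S$. Put
\[
\fB=\{\fy\in B(S,X):\fy|A=\fx|A\},
\]
and let $\fC$ be the component of $\fx$ in $\fB\cap C(S,X)$. If $\fY$ is a complex Banach space, a holomorphic germ ${\bf f}:(\fC,\fx)\to\fY$ has an Aron--Berner extension ${\bf f}\abt:(\fB,\fx)\to\fY''$, whose definition is recalled in section 2. All paths along which these germs are continued start at $\fx$.

\begin{thm}[Lempert]\label{main}
Suppose $\bf f$ continues analytically along every path in $\fC$, and the values of all continuations have norm $\le c$. Then ${\bf f}\abt$ continues analytically along every path in $\fB$, again with values of norm $\le c$.
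\end{thm}

The case $A=\emptyset$, $\fY=\bC$ is \cite[Theorem 0.1]{L23}. The most general version, \cite[Theorem 7.5]{L23}, concerns sections of Banach bundles. It is Theorem \ref{bundle} below, and follows at once from Theorem \ref{main}. The principal application is the following.

\begin{thm}[Lempert's Monodromy Theorem]\label{mono}
If, in addition, $X$ is simply connected, then $\bf f$ is the germ of a holomorphic function on $\fC$. When $X$ is also compact, this function is constant.
\end{thm}

The original proof of Theorem \ref{main} has a local and a global part. The local part rests on the Davie--Gamelin estimate and on a chain rule for Aron--Berner extensions, derived from Arens regularity. The global part uses Grauert's embedding theorem and real analytic approximation to build families of embedded balls in $X\times\bC$ that follow a path of step maps. General paths are then reached through a directed system of finite dimensional submanifolds.

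None of this will be needed here. We approximate a Borel map by continuous maps that are equal to it outside sets of small measure. In the coordinate ball about $\fx$ the values of $\bf f$ at the approximating maps converge to the value of ${\bf f}\abt$ (Proposition \ref{local}). By Vitali's theorem such convergence, once known near the center of a coordinate ball, holds in the whole ball (Lemma \ref{step}). Since finitely many balls cover a path, the theorem follows. Our proof takes from \cite{L23} only the definitions of the objects in the statement.

The local step has several antecedents. Davie and Gamelin represent values of the Aron--Berner extension as limits along specially constructed bounded nets \cite{DG89}, and Lempert uses Lusin's theorem to embed Borel sections isometrically in a bidual \cite[Lemma 4.2]{L23}. Lemma \ref{poly} is a version for nets of the sequential continuity of polynomials on $C(S)$ that goes back to Pe\l czy\'nski \cite{P63}; see \cite{PPV09,PVWY10} for related continuity properties of multilinear maps. We claim no novelty for its statement, and prove it directly by perturbing an almost norming vector, a device familiar from proofs of Grothendieck type inequalities such as \cite{H85}. The derivation of Theorem \ref{mono} from Theorem \ref{main} is Lempert's, and is included for completeness.

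Contents. Section 1 describes the charts and the approximation. Section 2 expresses ${\bf f}\abt$ as a limit, and section 3 propagates this limit. The extension theorem and the Monodromy Theorem, in their bundle forms as well, are proved in sections 4 and 5.

For standard facts on holomorphic functions in Banach spaces we refer to \cite{M86}. Polynomials are always continuous.

\section{Mapping spaces and Lusin convergence}

Let $\pi:TX\to X$ be the tangent bundle. By \cite[Lemma 1.1]{LS07} there is a smooth $X$ valued map $\exp$, defined in a neighborhood of the zero section, holomorphic along the fibers and sending $0\in T_xX$ to $x$, such that $(\pi,\exp)$ is a diffeomorphism onto a neighborhood of the diagonal in $X\times X$. Choose a Hermitian metric on $X$ so large that the domain of $\exp$ contains all $v$ with $|v|\le1$.

For $\fy\in\fB$ let $B_A(\fy^*TX)$ be the Banach space of Borel maps $\xi:S\to TX$ that satisfy $\pi\circ\xi=\fy$, vanish on $A$, and have finite norm $\|\xi\|=\sup_S|\xi|$. When $\fy\in\fC$, the continuous $\xi$ form the subspace $C_A(\fy^*TX)$. The complex structures of $\fB$ and $\fC$ are given by the charts
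\[
\xi\mapsto\exp\xi=\exp\circ\,\xi,\qquad\|\xi\|<1,
\]
on the unit balls of these spaces \cite[Section 2]{L23}.

To describe the images of the charts, set $\rho(x,\exp v)=|v|$ for $v\in T_xX$, $|v|<1$, and $\rho=1$ at all other points of $X\times X$. This function is continuous, and therefore so is
\[
\rho(\fy,\fz)=\sup_{s\in S}\rho\big(\fy(s),\fz(s)\big),\qquad \fy,\fz\in\fB.
\]
In the chart at $\fy$ we have $\rho(\fy,\exp\xi)=\|\xi\|$, and the images in question are the coordinate balls
\[
\fB_\fy=\{\fz\in\fB:\rho(\fy,\fz)<1\}\qquad\text{and, if }\fy\in\fC,\qquad\fC_\fy=\fB_\fy\cap\fC.
\]

Let $\cM$ be the set of finite, positive, regular Borel measures on $S$. Given a net $\phi_\alpha$ of Borel maps from $S$ to $X$ or to $TX$, and another such map $\phi$, we write
\[
\phi_\alpha\lus\phi\qquad\text{if}\qquad\nu\{\phi_\alpha\ne\phi\}\to0\quad\text{for every }\nu\in\cM.
\]
This convergence is preserved by pointwise operations on finitely many maps, such as forming linear combinations or applying $(\pi,\exp)$ or its inverse. Taking Dirac measures for $\nu$ shows that it implies pointwise convergence. The set $\cM$ is directed by the usual order of measures, and an index $\mu$ will always run through $\cM$.

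\begin{lem}\label{lusin}
Suppose $\fy_\mu\in\fC$, $\fy_\mu\lus\fy\in\fB$, and $\xi\in B_A(\fy^*TX)$. Then there are $\xi_\mu\in C_A(\fy_\mu^*TX)$ such that $\|\xi_\mu\|\le\|\xi\|$ and $\xi_\mu\lus\xi$.
\end{lem}

\begin{proof}
Let $G_\mu=\{\fy_\mu=\fy\}\setminus A$. Lusin's theorem gives a compact $K_\mu\subset G_\mu$ on which $\xi$ is continuous, with $\mu(G_\mu\setminus K_\mu)<1$. On the compact set $K_\mu\cup A$, $\xi$ is a continuous section of $\fy_\mu^*TX$. Extend it continuously to $S$ by Tietze's theorem and a partition of unity, and retract each fiber radially on the ball of radius $\|\xi\|$. The resulting $\xi_\mu$ satisfies
\[
\nu\{\xi_\mu\ne\xi\}\le\nu\{\fy_\mu\ne\fy\}+1/n\qquad\text{whenever }\mu\ge n\nu,\quad n=1,2,\dots.\qedhere
\]
\end{proof}

\section{Aron--Berner extension as a limit}

In this section $V=\fx^*TX$ and $\fX=C_A(V)$. Realize $V$ as a subbundle of a trivial bundle. By the theorems of Hahn--Banach and Riesz, each element of $\fX'$ then acts by integrating the components of a section against regular complex measures. The same integrals turn any $\xi\in B_A(V)$ into an element of $\fX''$, and
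\begin{equation}\label{weak}
\xi_\alpha\to\xi\text{ weak*}\qquad\text{if }\xi_\alpha\in\fX\text{ is a bounded net and }\xi_\alpha\lus\xi.
\end{equation}
Such nets exist by Lemma \ref{lusin}, so the choice of the measures is immaterial.

If $P(\eta)=T(\eta,\dots,\eta)$, where $T:\fX^k\to\fY$ is symmetric and $k$--linear, the Aron--Berner extension of $P$ is the iterated weak* limit
\begin{equation}\label{iter}
P\abt(\xi)=\lim_{\eta_1\to\xi}\dots\lim_{\eta_k\to\xi}T(\eta_1,\dots,\eta_k)\in\fY'',\qquad\xi\in B_A(V),
\end{equation}
in which each $\eta_j\in\fX$ tends to $\xi$ weak*. The germ ${\bf f}\abt$ of \cite[Definition 5.2]{L23} is obtained by extending the homogeneous expansion term by term:
\begin{equation}\label{series}
{\bf f}(\exp\eta)=\sum_{k=0}^\infty P_k(\eta),\qquad{\bf f}\abt(\exp\xi)=\sum_{k=0}^\infty P_k\abt(\xi).
\end{equation}

We will show that the iterated limit can be replaced by a single one. For $\xi\in B_A(V)$, $R>0$, and $\nu\in\cM$ let
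\[
N(\xi,R,\nu)=\big\{\eta\in\fX:\|\eta\|\le R,\ \nu\{\eta\ne\xi\}<1\big\}.
\]
These sets shrink as $\nu$ grows. A net of norm $\le R$ in $\fX$ with $\xi_\alpha\lus\xi$ eventually stays in each of them.

\begin{lem}\label{poly}
Given a polynomial $P:\fX\to\bC$, $\xi\in B_A(V)$, and $R>0$, the oscillation of $P$ on $N(\xi,R,\nu)$ can be made arbitrarily small by the choice of $\nu\in\cM$. Consequently $P(\xi_\alpha)$ converges for any bounded net in $\fX$ such that $\xi_\alpha\lus\xi$.
\end{lem}

\begin{proof}
If $\deg P\le1$, there is an $m\in\cM$ with $|P(\eta_1)-P(\eta_2)|\le\int|\eta_1-\eta_2|\,dm$, and a large multiple of $m$ will do. Arguing by induction, we may assume that $P$ is homogeneous of degree $k\ge2$ and that the lemma holds in lower degrees. Let $\var>0$.

First take $\xi=0$. By homogeneity it suffices to treat $R=1$. Choose $\zeta\in\fX$, $\|\zeta\|\le1$, at which $\Ree P$ is within $\var$ of its supremum over the closed unit ball. The polynomial $Q(w)=P(\zeta+w)-P(\zeta)-P(w)$ has degree $<k$ and vanishes at $0$, so $|Q|\le\var$ on some $N(0,2,\nu)$. Hence
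\begin{equation}\label{re}
\Ree P(w)\le2\var\qquad\text{if }w\in\fX,\quad\|\zeta+w\|\le1,\quad\nu\{w\ne0\}<1.
\end{equation}
Let $\eta\in N(0,1,\nu)$ and put $u=-|\eta|\zeta$. If $|1-a|\le1$ and $|b|=1$, then pointwise
\[
|\zeta+au|\le(1-|\eta|)+|\eta|\,|1-a|\le1,\qquad|\zeta+u+b\eta|\le(1-|\eta|)+|\eta|=1.
\]
As $u$ vanishes wherever $\eta$ does, (\ref{re}) applies to $w=au$ and to $w=u+b\eta$. Since $k\ge2$, the number $a=e^{2\pi i/(3k)}$ satisfies $|1-a|\le1$, and $a^k+\bar a^k=-1$. Therefore
\[
-\Ree P(u)=\Ree P(au)+\Ree P(\bar au)\le4\var.
\]
Next, given $|\beta|=1$, average $P(u+b\eta)$ over the $k$ roots of $b^k=\beta$. The average is $P(u)+\beta P(\eta)$, so its real part is $\le2\var$. Thus $\Ree\beta P(\eta)\le6\var$ for all such $\beta$, that is, $|P|\le6\var$ on $N(0,1,\nu)$.

Now let $\xi$ be arbitrary. By the case just settled, $|P|\le\var$ on some $N(0,2R,\nu)$. Fix $\eta_0\in N(\xi,R,2\nu)$; if this set is empty there is nothing to prove. Any $\eta$ in it satisfies $\eta-\eta_0\in N(0,2R,\nu)$, so on this set $P$ differs by at most $\var$ from the polynomial $P(\eta)-P(\eta-\eta_0)$. The latter has degree $<k$, and so oscillates by at most $\var$ on $N(\xi,R,\nu_1)$ for some $\nu_1\ge2\nu$. There the oscillation of $P$ is at most $3\var$.
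\end{proof}

\begin{prop}\label{local}
Suppose $\bf f$ is the germ of a bounded holomorphic $f:\fC_\fx\to\fY$. Then the second series in (\ref{series}) defines a function $f\abt:\fB_\fx\to\fY''$, and $f(\fz_\mu)\to f\abt(\fz)$ weak* whenever $\fz_\mu\in\fC$, $\fz_\mu\lus\fz\in\fB_\fx$, and $\sup_\mu\rho(\fx,\fz_\mu)<1$.
\end{prop}

\begin{proof}
By Lemma \ref{lusin} every $\fz\in\fB_\fx$ admits such a net. Write $\fz=\exp\xi$ and $\fz_\mu=\exp\xi_\mu$, so that $\xi_\mu\lus\xi$ and $\|\xi_\mu\|\le r<1$. Let $l\in\fY'$, and let $T$ be the symmetric $k$--linear form of $lP_k$. By polarization,
\[
T(\xi_{\mu_1},\dots,\xi_{\mu_k})=\frac1{2^kk!}\sum_{\sigma_j=\pm1}\sigma_1\cdots\sigma_k\,lP_k(\sigma_1\xi_{\mu_1}+\dots+\sigma_k\xi_{\mu_k}).
\]
Lemma \ref{poly}, applied to nets indexed by $\cM^k$, shows that this has a joint limit in $\mu_1,\dots,\mu_k$. The joint limit is equal both to the limit along the diagonal and to the iterated limit. In view of (\ref{weak}) and (\ref{iter}), this means that $P_k(\xi_\mu)\to P_k\abt(\xi)$ weak*. Cauchy's estimate gives $\|P_k(\xi_\mu)\|\le r^k\sup\|f\|$. The same bound then holds for $P_k\abt(\xi)$, and we can sum over $k$.
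\end{proof}

\section{Limits of branches}

In this section $\bf f$ and $c$ are as in Theorem \ref{main}. By a {\sl branch} at $\fy\in\fC$ we mean a holomorphic function $\fC_\fy\to\fY$ whose germs are continuations of $\bf f$ along paths in $\fC$. Branches are bounded by $c$. Since $\fC_\fy$ is simply connected, every continuation of $\bf f$ to $\fy$ is the germ of a branch at $\fy$.

\begin{defn}\label{def}
Let $\fy\in\fB$. A function $g:\fB_\fy\to\fY''$ is a limit branch at $\fy$ if there are maps $\fy_\mu\in\fC$, all with values in one compact set $K\subset X$, and branches $f_\mu$ at $\fy_\mu$, such that $\fy_\mu\lus\fy$ and
\begin{equation}\label{lim}
f_\mu(\fz_\mu)\to g(\fz)\text{ weak*}\qquad\text{whenever }\fz_\mu\in\fC,\quad\fz_\mu\lus\fz\in\fB_\fy,\quad\sup_\mu\rho(\fy_\mu,\fz_\mu)<1.
\end{equation}
\end{defn}

We will use Vitali's theorem for nets: if a uniformly bounded net of holomorphic functions on a disc converges pointwise near the center, then it converges on the whole disc to a holomorphic function. Indeed, the net lies in a compact set by Montel's theorem, and has only one cluster point by the identity theorem.

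\begin{lem}\label{holo}
A limit branch $g$ is holomorphic, and $\|g\|\le c$.
\end{lem}

\begin{proof}
Given $\xi,\eta\in B_A(\fy^*TX)$ with $\|\xi\|+\|\eta\|<1$, choose $\xi_\mu,\eta_\mu$ by Lemma \ref{lusin}. By (\ref{lim}),
\[
f_\mu\big(\exp(\xi_\mu+\lambda\eta_\mu)\big)\to g\big(\exp(\xi+\lambda\eta)\big)\text{ weak*},\qquad|\lambda|<1.
\]
So $\|g\|\le c$, and by Vitali's theorem the pairing of the right hand side with any $l\in\fY'$ is holomorphic in $\lambda$. Cauchy's estimates, which are uniform for $\|l\|\le1$, upgrade this to holomorphy in norm. A bounded function on a ball that is holomorphic on complex lines is holomorphic \cite[Section 8]{M86}.
\end{proof}

The next lemma contains the global part of the proof.

\begin{lem}\label{step}
If $g$ is a limit branch at $\fy$ and $\fz\in\fB_\fy$, then there is a limit branch $h$ at $\fz$ that agrees with $g$ near $\fz$.
\end{lem}

\begin{proof}
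Let $K,\fy_\mu,f_\mu$ be as in Definition \ref{def}, and $r=\rho(\fy,\fz)<1$. Lemma \ref{lusin} provides $\fz_\mu\in\fC$ with $\fz_\mu\lus\fz$ and $\rho(\fy_\mu,\fz_\mu)\le r$. Note that $\fy(S)\subset K$, and that $\fz$ and all $\fz_\mu$ take values in the compact set $L=\{\exp v:\pi v\in K,\ |v|\le1\}$. By uniform continuity of $(x,v)\mapsto\rho(x,\exp v)$ on compact sets, there is a $\delta\in(0,1)$ such that for $x\in K$, $z\in L$, $w\in X$
\begin{equation}\label{delta}
\rho(x,z)\le r\quad\text{and}\quad\rho(z,w)<\delta\qquad\text{imply}\qquad\rho(x,w)\le(1+r)/2.
\end{equation}
Let $h_\mu$ be the branch at $\fz_\mu$ that has the same germ at $\fz_\mu$ as $f_\mu$. The connected set $\{\fw\in\fC:\rho(\fz_\mu,\fw)<\delta\}$ lies in $\fC_{\fy_\mu}$ by (\ref{delta}), so $h_\mu=f_\mu$ on this set.

Now suppose $\fw_\mu\in\fC$, $\fw_\mu\lus\fw\in\fB_\fz$, and $\sup_\mu\rho(\fz_\mu,\fw_\mu)<1$. In the charts at $\fz_\mu$ and $\fz$ write $\fw_\mu=\exp\eta_\mu$ and $\fw=\exp\eta$; then $\eta_\mu\lus\eta$. For $l\in\fY'$ the functions
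\[
\phi_\mu(\lambda)=l\,h_\mu(\exp\lambda\eta_\mu)
\]
are holomorphic and bounded by $c\|l\|$ on a common disc about $0$ of radius $>1$. When $|\lambda|<\delta$, (\ref{delta}) and (\ref{lim}) give
\[
\phi_\mu(\lambda)=l\,f_\mu(\exp\lambda\eta_\mu)\to\langle g(\exp\lambda\eta),l\rangle.
\]
By Vitali's theorem the $\phi_\mu$ converge on the whole disc, to the analytic continuation of the right hand side. In particular $l\,h_\mu(\fw_\mu)=\phi_\mu(1)$ converges, and its limit depends only on $\fw$ and $l$, not on the net $\fw_\mu$. The limit is linear in $l$ and bounded by $c\|l\|$, so it defines an element $h(\fw)\in\fY''$.

By Lemma \ref{lusin} every $\fw\in\fB_\fz$ admits a net as above. Thus $h$ is defined on all of $\fB_\fz$, and is a limit branch by construction. If $\|\eta\|<\delta$, we may take $\|\eta_\mu\|\le\|\eta\|$. Then $h_\mu(\fw_\mu)=f_\mu(\fw_\mu)\to g(\fw)$, whence $h(\fw)=g(\fw)$.
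\end{proof}

\section{The extension theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,1]\ni t\mapsto\fy_t\in\fB$ be a path with $\fy_0=\fx$. As $\rho(\fy_t,\fy_\tau)$ is uniformly continuous in $(t,\tau)$, there are $0=t_0<\dots<t_n=1$ such that $\fy_t\in\fB_{\fy_{t_j}}$ for $t_j\le t\le t_{j+1}$. Let $f$ be the branch at $\fx$ with germ $\bf f$. Proposition \ref{local} says that $g_0=f\abt$ is a limit branch at $\fx$, the nets $\fy_\mu=\fx$ and $f_\mu=f$ being constant. Lemma \ref{step} now produces, one after the other, limit branches $g_j$ at $\fy_{t_j}$ such that $g_j=g_{j-1}$ near $\fy_{t_j}$. By Lemma \ref{holo} they are holomorphic and bounded by $c$. This chain is the required continuation.
\end{proof}

We turn to bundles. A norm on a holomorphic Banach bundle $E\to\fB$ is {\sl flat} if $E$ has local holomorphic trivializations $E|U\approx U\times\fY$ that are isometric on the fibers.

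The transition functions $F$ between such trivializations are locally constant. This is \cite[Lemma 6.2]{L23}, and H.~Cartan's iteration trick gives a quick proof. Restrict $F$ to a disc about $0$ in a complex line, and normalize so that $F(0)$ is the identity. The holomorphic functions $F(\lambda)^n$, $n=1,2,\dots$, take isometries as values, and their derivatives at $0$ are $n\dot F(0)$. Cauchy's estimate forces $\dot F(0)=0$.

The second transposes of the transition functions therefore define a flat normed bundle $E''$. If $\bf f$ is a germ at $\fx$ of a holomorphic section of $E|\fC$, the germ ${\bf f}\abt$ of a section of $E''$ is defined by (\ref{series}) in an isometric trivialization.

\begin{thm}\label{bundle}
Let $E\to\fB$ be a holomorphic Banach bundle with a flat norm, and $\bf f$ a germ at $\fx$ of a holomorphic section of $E|\fC$. If $\bf f$ continues analytically along every path in $\fC$ with norm $\le c$, then ${\bf f}\abt$ continues analytically along every path in $\fB$ with norm $\le c$.
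\end{thm}

\begin{proof}
Fix an isometric trivialization near $\fx$, and let ${\bf f}_1$ be the $\fY$ valued germ that represents $\bf f$. Because transition functions are locally constant, the trivialization continues along any path in $\fB$ through isometric trivializations, and so does its second transpose. Along each path these identify continuations of $\bf f$ with those of ${\bf f}_1$, and continuations of ${\bf f}\abt$ with those of ${\bf f}_1\abt$, preserving norms. Apply Theorem \ref{main} to ${\bf f}_1$.
\end{proof}

\section{The Monodromy Theorem}

Theorem \ref{mono} is the case of a trivial bundle in the following result, \cite[Theorem 10.1]{L23}.

\begin{thm}
In the situation of Theorem \ref{bundle}, suppose $X$ is simply connected. Then $\bf f$ is the germ of a holomorphic section of $E|\fC$. If $X$ is also compact, this section is locally constant in isometric trivializations.
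\end{thm}

\begin{proof}
A partition $\Pi$ of $S\setminus A$ into nonempty Borel sets $S_1,\dots,S_J$ defines $\iota_\Pi:X^J\to\fB$, which sends $(x_1,\dots,x_J)$ to the map equal to $x_j$ on $S_j$ and to $\fx$ on $A$. In charts $\iota_\Pi$ is linear, so it is holomorphic.

Let $\fy_t$, $0\le t\le1$, be a loop in $\fB$, and $0<\var<1$. The loops $t\mapsto\fy_t(s)$, $s\in S$, are equicontinuous and stay in one compact subset of $X$. By the Arzel\`a--Ascoli theorem they can be covered by finitely many small balls in the uniform metric. The set of $s$ whose loop lies in such a ball is Borel, since distances can be computed from rational $t$. Hence there are a partition $\Pi$ and points $s_j\in S_j$ such that
\[
\fz_t=\iota_\Pi\big(\fy_t(s_1),\dots,\fy_t(s_J)\big)\qquad\text{satisfies}\qquad\rho(\fy_t,\fz_t)<\var\quad\text{for all }t.
\]
If $\fz_t=\exp\xi_t$ in the chart at $\fy_t$, then $\exp\tau\xi_t$, $0\le\tau\le1$, deforms the loop $\fy_t$ to $\fz_t$, which is null homotopic because $X^J$ is simply connected. Applied to constant loops, the construction shows that $\bigcup_\Pi\iota_\Pi(X^J)$ is dense in $\fB$. This union is connected, since any two partitions have a common refinement. Thus $\fB$ is connected and simply connected.

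It follows that $E$ has a global isometric trivialization, and by Theorem \ref{bundle} ${\bf f}\abt$ is the germ of a holomorphic $g:\fB\to\fY''$. The restriction $g|\fC$ has germ $\bf f$ at $\fx$. It takes values in the closed subspace $\fY$ near $\fx$, hence everywhere. If $X$ is compact, the maximum principle shows that $g$ is constant on each $\iota_\Pi(X^J)$. It is then constant on their union, and so on $\fB$.
\end{proof}

\begin{thebibliography}{PVWY10}

\bibitem[AB78]{AB78} R.M. Aron, P.D. Berner, A Hahn--Banach extension theorem for analytic mappings, Bull. Soc. Math. France 106 (1978), 3--24.

\bibitem[DG89]{DG89} A.M. Davie, T.W. Gamelin, A theorem on polynomial-star approximation, Proc. Amer. Math. Soc. 106 (1989), 351--356.

\bibitem[H85]{H85} U. Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras, Adv. Math. 56 (1985), 93--116.

\bibitem[L23]{L23} L. Lempert, Aron--Berner--type extension in complex Banach manifolds, arXiv:2303.12047.

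\bibitem[LS07]{LS07} L. Lempert, E. Szab\'o, Rationally connected varieties and loop spaces, Asian J. Math. 11 (2007), 485--496.

\bibitem[M86]{M86} J. Mujica, Complex analysis in Banach spaces, North--Holland, Amsterdam, 1986.

\bibitem[PPV09]{PPV09} C. Palazuelos, A.M. Peralta, I. Villanueva, Factorizing multilinear operators on Banach spaces, $C^*$-algebras and $JB^*$-triples, Studia Math. 192 (2009), 129--146.

\bibitem[P63]{P63} A. Pe\l czy\'nski, A theorem of Dunford--Pettis type for polynomial operators, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 379--386.

\bibitem[PVWY10]{PVWY10} A.M. Peralta, I. Villanueva, J.D.M. Wright, K. Ylinen, Quasi-completely continuous multilinear operators, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 635--649.

\end{thebibliography}
\end{document}
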